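# A short proof of the small-ischemia expansion for the monodomain model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beretta, Cavaterra and Ratti proved a first-order expansion of the boundary potential in the monodomain model of cardiac electrophysiology, for arbitrary ischemic regions of vanishing volume. Their proof uses a duality estimate based on parabolic $H^2$ regularity, a similar elliptic estimate, and a reciprocity lemma. We prove the full theorem without these three ingredients. We subtract a stationary corrector before making any estimate, and one application of Gronwall's lemma then controls the nonlinearity and identifies the field inside the inclusions. The same estimate gives their formula for the topological gradient.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded $C^{2+\alpha}$ domain with outer normal $\nu$. Put $Q=\Omega\times(0,T)$ and $\Gamma=\partial\Omega\times(0,T)$. Let $K_0,K_1\in C^2(\overline\Omega;\mathbb R^{d\times d})$ be symmetric and positive definite, and set $D=K_0-K_1$. The Aliev–Panfilov nonlinearities are
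$$
f(u,w)=Au(u-a)(u-1)+uw,\qquad g(u,w)=b\,\bigl(Au(u-1-a)+w\bigr),
$$
with $A,b>0$ and $0<a<1$. Let $S=[0,1]\times[0,w^*]$, where $w^*=A(1+a)^2/4$. The initial data $(u_0,w_0)\in C^{2+\alpha}(\overline\Omega)\times C^2(\overline\Omega)$ take values in $S$, and $K_0\nabla u_0\cdot\nu=0$ on $\partial\Omega$.

For a measurable set $\omega\subset\Omega$, let $(u_\omega,w_\omega)$ be the weak solution of
$$
\begin{aligned}
\partial_tu_\omega-\operatorname{div}\bigl((K_0-\chi_\omega D)\nabla u_\omega\bigr)+(1-\chi_\omega)f(u_\omega,w_\omega)&=0,\\
\partial_tw_\omega+g(u_\omega,w_\omega)&=0
\end{aligned}\tag{1}
$$
in $Q$, with zero conormal flux and initial data $(u_0,w_0)$. Here $w_\omega\in H^1(0,T;L^2(\Omega))$ and
$$
u_\omega\in\mathcal W:=L^2(0,T;V)\cap H^1(0,T;V^*),\qquad V=H^1(\Omega).
$$
Write $(u,w)$ for the solution with $\omega=\emptyset$. We use only two facts about these solutions:
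$$
(u_\omega,w_\omega)\in S\ \text{ a.e.},\qquad u,\ \nabla u,\ w\ \text{ are continuous on }\overline Q. \tag{2}
$$
The appendix constructs the solutions and proves (2). The derivatives $f_u,f_w,g_u,g_w$ are always evaluated at $(u,w)$.

**Theorem 1.** *Let $\omega_n\subset\Omega$ be measurable, with $0<|\omega_n|\to0$. There are a subsequence, a Radon probability measure $\mu$ on $\overline\Omega$, and $\mathcal M\in L^2(\mu;\mathbb R^{d\times d})$ with the following property. If $(\Phi,\Psi)\in C^1(\overline Q)\times C(\overline Q)$ vanishes at $t=T$ and satisfies*
$$
\partial_t\Phi+\operatorname{div}(K_0\nabla\Phi)=f_u\Phi+g_u\Psi,\qquad
\partial_t\Psi=f_w\Phi+g_w\Psi \tag{3}
$$
*in the sense of distributions, then*
$$
\int_\Gamma (K_0\nabla\Phi\cdot\nu)(u_{\omega_n}-u)
=|\omega_n|\int_0^T\!\!\int_{\overline\Omega}\bigl[\mathcal M(K_0-K_1)\nabla u\cdot\nabla\Phi+f(u,w)\Phi\bigr]\,d\mu\,dt+o(|\omega_n|). \tag{4}
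$$
*The subsequence, $\mu$ and $\mathcal M$ depend only on $\Omega$, $K_0$, $K_1$ and the sets $\omega_n$.*

This is the main theorem of Beretta, Cavaterra and Ratti [BCR, Theorem 3]; we use the numbering of the arXiv version. They also assume that the $\omega_n$ stay away from $\partial\Omega$, in which case $\mu$ is supported inside $\Omega$, and that $K_1\le K_0$ with common eigenvectors. We need neither assumption.

## 2. Previous work and what is new

Capdeboscq and Vogelius [CV] proved the first formula of this type for arbitrary sets of small volume, for the linear conductivity equation. Their method was adapted to a semilinear elliptic equation in [BCMP], to a scalar semilinear parabolic equation in [BCCMR], and to system (1) in [BCR]. The later extension to high contrast [CO], for the linear elliptic equation, also uses duality and reciprocity.

For a single dilated inclusion $z+\varepsilon B$, topological gradients of time-dependent problems were derived in [ATV]. Simplified derivations for nonlinear elliptic problems are given in [S, GS]. These works rely on the dilation structure, which the sets in Theorem 1 do not have.

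The simplest previous proof of Theorem 1 that I know is the one in [BCR]. **The contribution of this paper is a shorter and more elementary proof.** The two compare as follows.

| Proof in [BCR] | Proof here |
|---|---|
| Improved $L^2$ estimates for auxiliary elliptic problems, quoted from [CV] | Rellich's theorem (Lemma 2) |
| An energy estimate, followed by a duality estimate that needs an auxiliary backward system, $H^2$ regularity and interpolation | One energy estimate (Lemma 3) |
| A reciprocity lemma, and a second family of limit measures on space-time | Not needed |
| Green's identity and the limit measures of [CV] | Retained |
| For the topological gradient, a further backward system and interior $H^3$ estimates | The trace inequality |

No result of [BCR] or [CV] is used. Lemma 3 also gives a strong $L^2$ description of the gradient, where [BCR] identifies a weak limit. We do not recover the power gain in their auxiliary Proposition 1, which neither of their expansions requires.

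Subtracting correctors is a classical idea in homogenization [BLP, BFM]. The observation here is that it works for arbitrary small sets once everything is divided by $|\omega_n|^{1/2}$.

## 3. Proof of Theorem 1

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, and unmarked integrals are over $\Omega$. Constants $C$ do not depend on $n$. Put $m_n=|\omega_n|$, $\chi_n=\chi_{\omega_n}$, $(u_n,w_n)=(u_{\omega_n},w_{\omega_n})$, and
$$
\gamma_n=K_0-\chi_nD,\qquad P=D\nabla u,\qquad
\rho_n=\frac{\chi_n}{\sqrt{m_n}},\qquad
(U_n,W_n)=\frac{(u_n-u,\;w_n-w)}{\sqrt{m_n}}.
$$
Then $\|\rho_n\|=1$, and $kI\le\gamma_n\le CI$ for some $k>0$.

Let $F_n=(f(u_n,w_n)-f(u,w))/\sqrt{m_n}$, and define $G_n$ in the same way from $g$. By (2),
$$
|F_n|+|G_n|\le C(|U_n|+|W_n|).
$$
The functions $U_n,W_n$ vanish at $t=0$. Subtracting the two weak formulations gives, for all $\varphi\in V$ and almost every $t$,
$$
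\langle\partial_tU_n,\varphi\rangle+\int(\gamma_n\nabla U_n-\rho_nP)\cdot\nabla\varphi+\int F_n\varphi=\int\rho_nf(u_n,w_n)\varphi,
\qquad \partial_tW_n+G_n=0. \tag{5}
$$

### Step 1. Stationary correctors

For $j=1,\dots,d$, the Lax–Milgram lemma gives a unique $\xi_n^j\in V$ such that
$$
\int\sigma_n^j\cdot\nabla\varphi+\int\xi_n^j\varphi=0\quad\text{for all }\varphi\in V,
\qquad\text{where }\ \sigma_n^j:=\gamma_n\nabla\xi_n^j-\rho_ne_j. \tag{6}
$$
Taking $\varphi=\xi_n^j$ gives $\|\xi_n^j\|_V\le C$. Let $N_n$ be the matrix with columns $\nabla\xi_n^j$, so that $\|N_n\|\le C$.

**Lemma 2.** $\ \delta_n:=\|\rho_n\|_{V^*}+\sum_j\bigl(\|\xi_n^j\|+\|\sigma_n^j\|_{V^*}\bigr)\to0$.

*Proof.* If $h_n$ is bounded in $L^2$, then $\chi_nh_n\rightharpoonup0$ in $L^2$, because $|\int\chi_nh_n\varphi|\le\|h_n\|\,\|\chi_n\varphi\|\to0$ for each $\varphi\in L^2$. Hence $\rho_n\rightharpoonup0$ and
$$
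\sigma_n^j-K_0\nabla\xi_n^j=-\chi_n(D\nabla\xi_n^j+\rho_ne_j)\rightharpoonup0\quad\text{in }L^2.
$$
By (6), $\int(K_0\nabla\xi_n^j\cdot\nabla\varphi+\xi_n^j\varphi)\to0$ for each $\varphi\in V$. This bilinear form is an equivalent inner product on $V$, so $\xi_n^j\rightharpoonup0$ in $V$. The last display then gives $\sigma_n^j\rightharpoonup0$ in $L^2$. The lemma follows because the embeddings $V\subset L^2\subset V^*$ are compact. ∎

### Step 2. The energy estimate

**Lemma 3.** $\ \displaystyle\sup_{0\le t\le T}\bigl(\|U_n\|+\|W_n\|\bigr)+\|\nabla U_n-N_nP\|_{L^2(Q)}\to0$.

*Proof.* Fix a polynomial vector field $p(x,t)$, which will approximate $P$. Constants $C$ do not depend on $p$. The constant $C_p\ge1$ may depend on $p$, but not on $n$ or $t$. Put
$$
v=\sum_jp_j\xi_n^j,\qquad R=U_n-v.
$$
Since $\nabla v-N_np=\sum_j\xi_n^j\nabla p_j$, we have for every $t$
$$
\|v\|+\|\partial_tv\|+\|\nabla v-N_np\|\le C_p\delta_n. \tag{7}
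$$
The flux in (5) splits as
$$
\gamma_n\nabla U_n-\rho_nP=\gamma_n\nabla R+\gamma_n(\nabla v-N_np)+\rho_n(p-P)+\sum_jp_j\sigma_n^j .
$$
The second term is controlled by (7), and the third has $L^2$ norm at most $\|P-p\|_\infty$. For the last term, test (6) with $p_j\varphi$:
$$
\Bigl|\int p_j\sigma_n^j\cdot\nabla\varphi\Bigr|
=\Bigl|\int\sigma_n^j\cdot(\varphi\nabla p_j)+\int\xi_n^jp_j\varphi\Bigr|
\le C_p\delta_n\|\varphi\|_V .
$$
The right side of the first equation in (5) is bounded by $C\int\rho_n|\varphi|\le C\delta_n\|\varphi\|_V$, since $|\varphi|$ and $\varphi$ have the same norm in $V$.

Set $\eta=\|P-p\|_\infty+C_p\delta_n$. These bounds, with (5) and (7), give
$$
\Bigl|\langle\partial_tR,\varphi\rangle+\int\gamma_n\nabla R\cdot\nabla\varphi+\int F_n\varphi\Bigr|\le C\eta\|\varphi\|_V,
\qquad
\|F_n\|+\|G_n\|\le C(\|R\|+\|W_n\|+\eta).
$$
Take $\varphi=R$, multiply $\partial_tW_n+G_n=0$ by $W_n$, add, and use Young's inequality:
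$$
\frac d{dt}\bigl(\|R\|^2+\|W_n\|^2\bigr)+k\|\nabla R\|^2\le C\bigl(\|R\|^2+\|W_n\|^2+\eta^2\bigr).
$$
At $t=0$ we have $\|R\|=\|v\|\le\eta$ and $W_n=0$. Gronwall's lemma therefore yields
$$
\sup_t\bigl(\|R\|+\|W_n\|\bigr)+\|\nabla R\|_{L^2(Q)}\le C\eta .
$$
By (7) and $\|N_n(P-p)\|\le C\eta$, the quantity in the lemma is also at most $C\eta$. By Lemma 2, its upper limit is at most $C\|P-p\|_\infty$. Since $P$ is continuous on $\overline Q$, Weierstrass's theorem makes this arbitrarily small. ∎

### Step 3. Green's identity

We first choose the subsequence, as in [CV]. The measures $\rho_n^2\,dx$ are probability measures, and by Cauchy–Schwarz
$$
\Bigl|\int\phi\,\rho_nN_n\Bigr|\le C\Bigl(\int\phi^2\rho_n^2\Bigr)^{1/2}\qquad\text{for }\phi\in C(\overline\Omega).
$$
Pass to a subsequence along which $\rho_n^2\,dx$ and $\rho_nN_n\,dx$ converge weak\* in $C(\overline\Omega)^*$, and call the first limit $\mu$. The inequality shows that the second limit is a bounded functional on $L^2(\mu)$. It therefore equals $\mathcal N\,d\mu$ for some $\mathcal N\in L^2(\mu;\mathbb R^{d\times d})$. Define
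$$
\mathcal M=I+D\mathcal N. \tag{8}
$$

Now let $(\Phi,\Psi)$ be as in the theorem, and put $h=K_0\nabla\Phi\cdot\nu$. By (3), the field $K_0\nabla\Phi$ and its divergence are continuous up to the boundary. Green's formula gives
$$
\int_{\partial\Omega}h\varphi=-\langle\partial_t\Phi,\varphi\rangle+\int K_0\nabla\Phi\cdot\nabla\varphi+\int(f_u\Phi+g_u\Psi)\varphi\qquad(\varphi\in V). \tag{9}
$$
Take $\varphi=U_n$, add the identity $0=\int(-\partial_t\Psi+f_w\Phi+g_w\Psi)W_n$, and integrate by parts in time. The terms at $t=0$ and $t=T$ vanish, so
$$
\begin{aligned}
\int_\Gamma hU_n={}&\int_0^T\langle\partial_tU_n,\Phi\rangle+\int_Q\bigl[K_0\nabla U_n\cdot\nabla\Phi+\Psi\,\partial_tW_n\bigr]\\
&+\int_Q\bigl[(f_uU_n+f_wW_n)\Phi+(g_uU_n+g_wW_n)\Psi\bigr].
\end{aligned}
$$
Insert (5) with $\varphi=\Phi$ and divide by $\sqrt{m_n}$. Since $K_0-\gamma_n=\sqrt{m_n}\,\rho_nD$ and $\rho_n^2f(u_n,w_n)=\rho_n^2f(u,w)+\rho_nF_n$, we obtain
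$$
\begin{aligned}
\frac1{m_n}\int_\Gamma h\,(u_n-u)
={}&\int_Q\bigl[(\rho_n^2I+D\rho_nN_n)P\cdot\nabla\Phi+\rho_n^2f(u,w)\Phi\bigr]\\
&+\int_Q\rho_n\bigl[D(\nabla U_n-N_nP)\cdot\nabla\Phi+F_n\Phi\bigr]\\
&-\int_Q(r_n\Phi+s_n\Psi).
\end{aligned}\tag{10}
$$
Here $r_n=(F_n-f_uU_n-f_wW_n)/\sqrt{m_n}$ and $s_n=(G_n-g_uU_n-g_wW_n)/\sqrt{m_n}$. Since $f_{ww}=g_{ww}=0$, Taylor's formula on the convex set $S$ gives
$$
|r_n|+|s_n|\le C|U_n|\bigl(|U_n|+|W_n|\bigr). \tag{11}
$$

The second integral on the right of (10) tends to zero by Cauchy–Schwarz, $\|\rho_n\|=1$ and Lemma 3. The third tends to zero by (11) and Lemma 3. In the first, use weak\* convergence for each $t$ and dominated convergence in $t$. Its limit is
$$
\int_0^T\!\!\int_{\overline\Omega}\bigl[\mathcal MP\cdot\nabla\Phi+f(u,w)\Phi\bigr]\,d\mu\,dt .
$$
This is (4), and Theorem 1 is proved. ∎

**Remark.** Testing (6) with $\phi\,\xi_n^i$, for $\phi\in C^1(\overline\Omega)$, and using Lemma 2 gives
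$$
\int_{\overline\Omega}\phi\,\mathcal N_{ji}\,d\mu=\lim_n\int\phi\,\gamma_n\nabla\xi_n^j\cdot\nabla\xi_n^i.
$$
Thus $\mathcal N$ is symmetric and positive semidefinite. In particular, the matrix $\mathcal MD=D+D\mathcal ND$ in (4) is symmetric.

## 4. The topological gradient

We now obtain the second expansion of [BCR], their Theorem 4. Given $u_{\rm meas}\in L^2(\Gamma)$, let
$$
J(\omega)=\frac12\int_\Gamma(u_\omega-u_{\rm meas})^2,\qquad h=u-u_{\rm meas}.
$$
Let $(\Phi,\Psi)\in\mathcal W\times H^1(0,T;L^2(\Omega))$ be the adjoint state. It solves (9) with this $h$, solves the second equation in (3), and vanishes at $t=T$. The appendix shows that it exists, is unique, and satisfies
$$
\Phi,\ \nabla\Phi\ \text{ are continuous on }\Omega\times[0,T],\qquad \Phi,\Psi\in L^2(0,T;L^4(\Omega)). \tag{12}
$$

**Theorem 4.** *Let $z\in\Omega$, let $B\subset\mathbb R^d$ be a bounded set of positive measure, and put $\omega_\varepsilon=z+\varepsilon B$. There is a matrix $\mathcal M_z$, depending only on $B$, $K_0(z)$ and $K_1(z)$, such that as $\varepsilon\to0$,*
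$$
J(\omega_\varepsilon)=J(\emptyset)+|\omega_\varepsilon|\int_0^T\bigl[\mathcal M_z(K_0-K_1)\nabla u\cdot\nabla\Phi+f(u,w)\Phi\bigr](z,t)\,dt+o(|\omega_\varepsilon|).
$$

*Proof.* Take any sequence $\varepsilon_n\to0$, put $\omega_n=z+\varepsilon_nB$, and pass to a subsequence as in Step 3. Then $\mu$ is the Dirac mass at $z$, and
$$
\frac{J(\omega_n)-J(\emptyset)}{m_n}=\frac1{m_n}\int_\Gamma h\,(u_n-u)+\frac12\int_\Gamma U_n^2 .
$$
By Lemma 3, $U_n$ is bounded in $L^2(0,T;V)$ and tends to zero in $L^2(Q)$. The trace inequality $\|\varphi\|^2_{L^2(\partial\Omega)}\le C\|\varphi\|\,\|\varphi\|_V$ shows that the last term tends to zero.

The derivation of (10) from (9) applies to the adjoint state without change. The first two integrals on the right of (10) involve $\Phi$ only near $z$, so by (12) they have the same limits as before. By (11), (12) and $V\subset L^4(\Omega)$, the third is bounded in absolute value by
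$$
C\sup_t\bigl(\|U_n\|+\|W_n\|\bigr)\,\|U_n\|_{L^2(0,T;L^4)}\,\bigl\||\Phi|+|\Psi|\bigr\|_{L^2(0,T;L^4)}\to0 .
$$
This proves the expansion along the subsequence, with $\mathcal M_z=I+D(z)\mathcal N(z)$.

It remains to show that $\mathcal N(z)$ does not depend on the sequence. We rescale, as in [S, GS]. The fields $E_n^j(y)=\sqrt{m_n}\,(\nabla\xi_n^j)(z+\varepsilon_ny)$, extended by zero, are bounded in $L^2(\mathbb R^d)$. Any weak limit point $E^j$ is curl-free, and
$$
\mathcal N(z)e_j=\lim_n\int\rho_n\nabla\xi_n^j=\frac1{|B|}\int_BE^j\,dy .
$$
For $\psi\in C_c^\infty(\mathbb R^d)$, test (6) with $\varepsilon_n^{1-d}\sqrt{m_n}\,\psi((x-z)/\varepsilon_n)$. This function has $L^2$ norm $O(\varepsilon_n)$, so the zeroth-order term disappears in the limit, and
$$
\operatorname{div}\bigl(K_BE^j-\chi_Be_j\bigr)=0\ \text{ in }\mathbb R^d,\qquad K_B:=K_0(z)-\chi_BD(z).
$$
By Plancherel's theorem, curl-free and divergence-free fields are orthogonal in $L^2(\mathbb R^d)$. The difference $E$ of two curl-free $L^2$ solutions therefore satisfies $\int_{\mathbb R^d}K_BE\cdot E=0$, so $E=0$. Hence $E^j$ and $\mathcal N(z)$ depend only on $B$, $K_0(z)$ and $K_1(z)$. ∎

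## Appendix. The direct and adjoint solutions

This appendix contains no asymptotics. It is included so that nothing depends on the well-posedness results of [BCR]. We use two classical linear facts.

**(L1)** [DL, Ch. XVIII]. Let $\gamma$ be a bounded, measurable, uniformly elliptic matrix field, let $y_0\in L^2(\Omega)$, and let $\ell\in L^2(0,T;V^*)$. There is a unique $y\in\mathcal W$ with $y(0)=y_0$ and
$$
\langle\partial_ty,\varphi\rangle+\int\gamma\nabla y\cdot\nabla\varphi=\langle\ell,\varphi\rangle\qquad(\varphi\in V).
$$
Moreover $\mathcal W\subset C([0,T];L^2(\Omega))$, and integration by parts in time is valid in $\mathcal W$.

**(L2)** [LSU, Ch. IV, §9, and Ch. II, Lemma 3.3]; see also [DHP]. Suppose in addition that $\gamma=K_0$, that $\ell\in L^q(Q)$ with $2\le q<\infty$ and $q\ne3$, and that $y_0\in C^2(\overline\Omega)$ has zero conormal derivative. Then $y\in W^{2,1}_q(Q)$. Consequently $y,\nabla y\in L^r(Q)$ if $r<\infty$ and $1/q-1/r\le1/(d+2)$. If $q>d+2$, both are continuous on $\overline Q$.

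**Existence and proof of (2).** Let $\pi$ be the nearest-point projection onto $S$. In (1), replace $f,g$ by the globally Lipschitz functions $f\circ\pi$, $g\circ\pi$. For $Y\in C([0,T];L^2(\Omega))^2$, let $\mathcal TY$ solve the linear problem in which the reaction terms are evaluated at $Y$. It exists by (L1), and the energy inequality gives
$$
\|(\mathcal TY-\mathcal TY')(t)\|^2\le C\int_0^t\|(Y-Y')(s)\|^2\,ds .
$$
So some power of $\mathcal T$ is a contraction, and there is a unique fixed point $(u_\omega,w_\omega)$.

For $(r,s)\in S$ we have
$$
f(0,s)=0,\qquad f(1,s)=s\ge0,\qquad g(r,0)\le0,\qquad g(r,w^*)=bA\Bigl(r-\frac{1+a}2\Bigr)^2\ge0 .
$$
Test the first equation with $(u_\omega-1)^+$ and $\min(u_\omega,0)$, and the second with $(w_\omega-w^*)^+$ and $\min(w_\omega,0)$. By these signs, the $L^2$ norms of the four test functions are nonincreasing in time. They vanish initially, so $(u_\omega,w_\omega)\in S$. The fixed point is therefore the unique $S$-valued weak solution of (1), which is the solution considered in [BCR].

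For $\omega=\emptyset$, the source $f(u,w)$ is bounded, so (L2) with $q=6$ shows that $u$ and $\nabla u$ are continuous on $\overline Q$. So is
$$
w(t)=e^{-bt}w_0+bA\int_0^te^{-b(t-s)}u(s)\bigl(1+a-u(s)\bigr)\,ds .
$$

**The adjoint state and proof of (12).** After reversing time, the same contraction argument gives existence and uniqueness, because $\varphi\mapsto\int_{\partial\Omega}h\varphi$ belongs to $L^2(0,T;V^*)$. The ordinary differential equation for $\Psi$ gives
$$
|\Psi(x,t)|\le C\int_0^T|\Phi(x,s)|\,ds. \tag{13}
$$
Since $V\subset L^4(\Omega)$, this proves the second part of (12).

Suppose that $\Phi,\nabla\Phi\in L^q(\Omega'\times(0,T))$ for every $\Omega'\Subset\Omega$. By (13), the same holds for $\Psi$. For $\zeta\in C_c^\infty(\Omega)$, the function $\zeta\Phi$ has zero final value and zero conormal derivative, and
$$
-\partial_t(\zeta\Phi)-\operatorname{div}\bigl(K_0\nabla(\zeta\Phi)\bigr)
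=-\zeta(f_u\Phi+g_u\Psi)-2K_0\nabla\zeta\cdot\nabla\Phi-\Phi\operatorname{div}(K_0\nabla\zeta)\in L^q(Q).
$$
The supposition holds for $q=2$. Applying (L2) successively with $q=2$, $10/3$ and $6$ proves the first part of (12).

## References

[ATV] S. Amstutz, T. Takahashi, B. Vexler, *Topological sensitivity analysis for time-dependent problems*, ESAIM Control Optim. Calc. Var. 14 (2008), 427–455.

[BCCMR] E. Beretta, C. Cavaterra, M. C. Cerutti, A. Manzoni, L. Ratti, *An inverse problem for a semilinear parabolic equation arising from cardiac electrophysiology*, Inverse Problems 33 (2017), 105008.

[BCMP] E. Beretta, M. C. Cerutti, A. Manzoni, D. Pierotti, *An asymptotic formula for boundary potential perturbations in a semilinear elliptic equation related to cardiac electrophysiology*, Math. Models Methods Appl. Sci. 26 (2016), 645–670.

[BCR] E. Beretta, C. Cavaterra, L. Ratti, *On the determination of ischemic regions in the monodomain model of cardiac electrophysiology from boundary measurements*, Nonlinearity 33 (2020), 5659–5685; arXiv:1906.06760.

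[BFM] S. Brahim-Otsmane, G. A. Francfort, F. Murat, *Correctors for the homogenization of the wave and heat equations*, J. Math. Pures Appl. 71 (1992), 197–231.

[BLP] A. Bensoussan, J.-L. Lions, G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*, North-Holland, 1978.

[CO] Y. Capdeboscq, S. C. Y. Ong, *Extending representation formulas for boundary voltage perturbations of low volume fraction to very contrasted conductivity inhomogeneities*, C. R. Math. 360 (2022), 127–150.

[CV] Y. Capdeboscq, M. S. Vogelius, *A general representation formula for boundary voltage perturbations caused by internal conductivity inhomogeneities of low volume fraction*, ESAIM Math. Model. Numer. Anal. 37 (2003), 159–173.

[DHP] R. Denk, M. Hieber, J. Prüss, *Optimal $L^p$–$L^q$-estimates for parabolic boundary value problems with inhomogeneous data*, Math. Z. 257 (2007), 193–224.

[DL] R. Dautray, J.-L. Lions, *Mathematical Analysis and Numerical Methods for Science and Technology*, Vol. 5, Springer, 1992.

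[GS] P. Gangl, K. Sturm, *A simplified derivation technique of topological derivatives for quasi-linear transmission problems*, arXiv:1907.13420.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, American Mathematical Society, 1968.

[S] K. Sturm, *Topological sensitivities via a Lagrangian approach for semi-linear problems*, arXiv:1803.00304.
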